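\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.9in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}[1]{\mathcal{U}_q(\mathfrak{gl}_{#1})}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\state}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A martingale proof of Gaussian fluctuations for quantum random walks on quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuan introduced a (2+1)--dimensional Gaussian field as the limit of the Casimir elements along a quantum random walk on $\U{N}$. We give a short proof of this convergence, based on the fact that the jumps of the Casimir elements are the corners of a single matrix.

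The proof applies to all mixed moments at any number of times, provided that the observables after the first time share one value of $q$. For two times this is no restriction. The original statement omits the proviso, and we show that without it the statement is false at three times.
\end{abstract}

\section{Introduction}

Many random surfaces converge to the Gaussian free field (GFF) at a fixed time, and for a moving surface one would like to know the joint law at several times. In the growth model of \cite{BF}, the GFF describes the fluctuations along space--like paths. Extensions to time--like paths were obtained from evolving random matrices \cite{Bo} and from a quantum random walk on $\mathcal{U}(\mathfrak{gl}_N)$ \cite{K}; see also \cite{BB}. In \cite{Ku}, Kuan replaced the enveloping algebra by the quantum group $\U{N}$, as Biane \cite{Bi} had done for $N=2$, and found a different field $\G$.

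The main result of \cite{Ku}, Theorem 6.4 there, concerns $r$ centered Casimir elements with parameters $q_k=e^{h_k/L}$, taken at levels $[\eta_kL]$ and at increasing times $\tau_kL$. It states that they converge in moments to $(\G(h_k,\eta_k,\tau_k))_{k\le r}$. We prove this for all parameters when $r\le2$, and for every $r$ when $h_2=\cdots=h_r$ (Theorem \ref{Main}). This is less than the printed statement, which allows arbitrary $h_k$. However, the printed statement is false: for $r=3$ and $h_3=-h_2$, even the covariance can fail to converge to that of $\G$ (Theorem \ref{False}). We do not determine the limit in the cases outside Theorem \ref{Main}.

The argument of \cite{Ku}, the only earlier one known to us, runs as follows. It expands the Casimir elements in power series, quotes a fixed--time central limit theorem for the coefficients, and exchanges the limit with the sum by counting paths. It then finds the action of the Markov operator on one Casimir element by solving a system of differential equations with hypergeometric functions. The last step passes from this linear formula to Gaussianity. That step is incomplete, because higher moments involve the Markov operator applied to \emph{products} of Casimir elements.

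Here the walk is a tensor power of $\mathbb{C}^N$ which gains one factor at each point of a Poisson process. A telescoping sum shows that the Casimir element of level $n$ then jumps by $q^2-1$ times the $n\times n$ corner of one matrix $J$. The trace of this corner is linear in the Casimir elements, which produces martingales. The trace of its square governs their quadratic variation, and it is also the drift of the same observable with $q$ replaced by $q^2$. Since that observable has bounded fluctuations, the quadratic variation is deterministic in the limit, and Wick's formula follows. No limit theorem is quoted.

Several ideas are borrowed. The linear formula for the Markov operator was discovered in \cite{Bi,Ku}, and $J$ is the usual product of the $L$--operators of \cite{FRT}. The fixed--time argument uses difference operators as in \cite{BC} (see \cite{A} for the Schur case), together with the graph expansion of Borodin and Gorin \cite{BG1}. Martingales whose increments are contents of boxes appear in Fulman's work \cite{F} on Kerov's central limit theorem. The use of an exact linear drift together with a martingale limit theorem follows \cite{BG2,ST} on the six--vertex model. Commutator estimates for tracial states are used in \cite{Kup}, and the walk for $N=2$ is studied further in \cite{CC}.

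Section \ref{Field} defines $\G$ and shows that it exists. Section \ref{Back} lists the standard facts that are needed. Section \ref{Walk} describes the walk and its jumps, and section \ref{Asympt} proves the convergence. Section \ref{Several} contains the counterexample. The convergence proof uses neither Proposition \ref{Exists} nor section \ref{Several}.

\section{The Gaussian field}\label{Field}

For $\eta\ge\eta'\ge0$ set
\begin{equation}\label{S}
S_\tau(h,\eta;h',\eta')=\frac1{(2\pi i)^2}\iint_{|z|>|w|}
e^{2h(\eta z^{-1}+\tau+\tau z)}\,e^{2h'(\eta' w^{-1}+\tau+\tau w)}\frac{dz\,dw}{(z-w)^2},
\end{equation}
and extend $S_\tau$ by symmetry in its two pairs of arguments. Let $\LL f(\eta)=2hf(\eta)+4h^2\int_0^\eta f$, so that
\begin{equation}\label{Semi}
e^{\sigma\LL}f(\eta)=e^{2h\sigma}\Big(f(\eta)+\sum_{m\ge1}\frac{(4h^2\sigma)^m}{m!}\int_0^\eta\frac{\kappa^{m-1}}{(m-1)!}f(\eta-\kappa)\,d\kappa\Big).
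\end{equation}
Write $\LL'$ for the same operator with $h'$, acting in $\eta'$. The field $\G$ is centered Gaussian with covariance
\begin{equation}\label{Cov}
\E[\G(h,\eta,\tau)\G(h',\eta',\tau')]=e^{(\tau'-\tau)\LL'}S_\tau(h,\eta;h',\eta'),\qquad \tau\le\tau'.
\end{equation}
The kernel in \eqref{Semi} sums to $2h\sqrt{\sigma/\kappa}\,I_1(4h\sqrt{\sigma\kappa})$, so this is the covariance of \cite[section 2]{Ku}.\footnote{In formula (2) of \cite{Ku}, the term without a $\kappa$--integral should be integrated over $|z|<|w|$. As printed, it contradicts formula (1) there at equal times.}

In \cite{Ku} the existence of $\G$ is deduced from the convergence theorem. In view of section \ref{Several}, we prove it directly.

\begin{proposition}\label{Exists}
With $a=2h$ and $a'=2h'$,
\[
\Gamma_\tau:=(\partial_\tau-\LL-\LL')S_\tau=\frac{aa'}{\pi}\int_0^{\eta\wedge\eta'}\!\!\int_0^\pi e^{(a+a')(\tau+2\sqrt{\kappa\tau}\cos\theta)}\,d\theta\,d\kappa .
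\]
Consequently, \eqref{Cov} is positive semi--definite.
\end{proposition}
\begin{proof}
Let $\eta\ge\eta'$. Let $\alpha_k(\eta)$ and $\beta_k(\eta)$ be the coefficients of $z^k$ in $e^{a(\eta/z+\tau z)}$ and $e^{a'(\eta/z+\tau z)}$. Then $S_\tau=e^{(a+a')\tau}\sum_{k\ge1}k\alpha_k(\eta)\beta_{-k}(\eta')$. We have $\partial_\tau\alpha_k=a\alpha_{k-1}$, $\partial_\eta\alpha_k=a\alpha_{k+1}$, and $\alpha_k(0)=0$ for $k<0$, and likewise for $\beta$. Hence the integral in $\LL'$ cancels the $\tau$--derivative of $\beta_{-k}$. Splitting the integral in $\LL$ at $\eta'$ leaves
\[
e^{-(a+a')\tau}\Gamma_\tau=a\sum_{k\in\mathbb Z}k\,\alpha_{k-1}(\eta')\beta_{-k}(\eta').
\]
This vanishes at $\eta'=0$, and its derivative in $\eta'$ is $a(a+a')\sum k\alpha_k\beta_{-k}+aa'\sum\alpha_k\beta_{-k}$. The first sum is zero because $\alpha_{-k}=(\eta'/\tau)^k\alpha_k$, and likewise for $\beta$. The second is the constant term of $e^{(a+a')(\eta'/z+\tau z)}$. This proves the formula, which shows that $\Gamma_\tau$ is positive semi--definite. Since $S_0=0$, the kernel \eqref{Cov} equals $\int_0^{\tau\wedge\tau'}e^{(\tau-s)\LL}e^{(\tau'-s)\LL'}\Gamma_s\,ds$, so it is positive semi--definite too.
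\end{proof}

\section{Background}\label{Back}

\subsection{Non--commutative probability}

Our random variables are random matrices, and the state is $\omega(X)=\E\tr X$, where $\tr$ is the normalized trace. Convergence with respect to $\omega$ means convergence of all mixed moments, with the factors in any order. We write $\bar X=X-\omega(X)$.

The norms $\|X\|_p=\omega(|X|^p)^{1/p}$ satisfy H\"older's inequality, and they are contracted by conditional expectations and normalized partial traces. For matrices, $O(\cdot)$ and $o(\cdot)$ refer to $\|\cdot\|_p$ for every fixed $p<\infty$. Such bounds can therefore be multiplied.

\subsection{Representation theory}

Let $q>0$, $q\neq1$, and put $x=q^2$ and $\eps=q-q^{-1}$. Let $V=\mathbb C^N$, with matrix units $e_{ij}$. We use the generators $K_i=q^{E_{ii}}$, the root vectors $E_{ij}$ and the co--product $\Delta$ of $\U{N}$ in the conventions of \cite[section 3.2]{Ku}. Set
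\[
b_{ii}=b_{ii}^*=K_i,\qquad b_{ij}=\eps K_jE_{ij},\qquad b_{ij}^*=\eps K_iE_{ji}\qquad(i<j).
\]
Up to normalization, these are the entries of the $L$--operators. We need three standard facts \cite{FRT,GZB,KS}.

\begin{itemize}
\item[(R1)] $\Delta b_{ij}=\sum_{k=i}^jb_{ik}\otimes b_{kj}$, and the same holds for $b^*$. On $V$ we have $b_{ii}=q^{e_{ii}}$, and $b_{ij}=\eps e_{ij}$, $b_{ij}^*=\eps e_{ji}$ for $i<j$. Thus $b^*_{ij}$ is the adjoint of $b_{ij}$ on every $V^{\otimes m}$.
\item[(R2)] The tensor powers of $V$ decompose into irreducible modules $V_\lambda$, whose characters are the Schur polynomials $s_\lambda$. In particular, the branching and Pieri rules are the classical ones.
\item[(R3)] The Casimir element $C^{(n)}=\sum_{1\le i\le j\le n}x^{j-n}b_{ij}b_{ij}^*$ is central in $\U{n}$.
\end{itemize}

This is the element used in \cite{Ku}. Applying it to a lowest weight vector shows that it acts on $V_\lambda$ as $\sum_{i\le n}x^{\lambda_i-i+1}$.\footnote{The exponent is printed as $\lambda_i-i+n$ in \cite{Ku}. It is $\lambda_i-i+1$ that agrees with the definitions of $C^{(n)}$ and $\G$ there.} For any $y>0$, let $C^{(n)}_y$ be the operator which acts as
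\[
\sum_{i=1}^ny^{\lambda_i-i+1}
\]
on each $\U{n}$--submodule of type $\lambda$. Then $C^{(n)}=C^{(n)}_x$. All the $C_y^{(n)}$ are self--adjoint and diagonal in the Gelfand--Tsetlin basis, so they commute.

\section{The quantum random walk and its jumps}\label{Walk}

We first recall the construction of \cite{Ku}. Define probabilities $P(\lambda,t)$ and a state $\state{\cdot}_t$ by
\[
e^{t\sum_{i\le N}(u_i-1)}=\sum_\lambda P(\lambda,t)\frac{s_\lambda(u)}{\dim V_\lambda},\qquad
\state{X}_t=\sum_\lambda P(\lambda,t)\tr_{V_\lambda}X .
\]
Given times $t_1\le t_2\le\cdots$, let $\omega=\state{\cdot}_{t_1}\otimes\state{\cdot}_{t_2-t_1}\otimes\cdots$. Call its tensor factors \emph{blocks}, and let $j_k(X)$ be the action of $X$ on the first $k$ blocks through the co--product. When several values of $q$ occur, the modules $V_\lambda$ in each block are identified through their Gelfand--Tsetlin bases. On a single block, the Casimir element for a parameter $q'$ is therefore the matrix $C^{(n)}_y$ with $y=q'^2$.

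Now fix $q$. Expanding the exponential shows that $\state{\cdot}_t$ is the normalized trace on $V^{\otimes m}$, where $m$ is Poisson with mean $Nt$. So let $m(t)$ be a Poisson process of rate $N$, and let $X(t)$ be the action of $X$ on the first $m(t)$ factors of $V\otimes V\otimes\cdots$. The $X(t_k)$ have the same mixed moments as the $j_k(X)$. Let $\E_t$ denote conditioning on the Poisson process up to time $t$, combined with the normalized trace over the factors after the $m(t)$th.

For a process $F(t)$, let $\delta F(t)$ be the change in $F$ if one more factor arrived at time $t$. It acts on $V^{\otimes m(t)}\otimes V$. We call the last factor \emph{auxiliary}, write $\tr_0$ for its normalized trace, and include $\tr_0$ in $\omega$. If $\partial_t$ is the derivative between jumps, then Dynkin's formula reads
\begin{equation}\label{Dynkin}
\frac d{dt}\E_sF(t)=\E_s\big(\partial_tF+N\tr_0\delta F\big),\qquad t\ge s.
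\end{equation}
All operators below have norm at most exponential in $m(t)$, so integrability is automatic.

With the $e_{ij}$ acting on the auxiliary factor, define
\[
B=\sum_{i\le j}b_{ij}\otimes e_{ji},\qquad J=BB^*=\sum_{k,l}J_{kl}\otimes e_{kl},\qquad \Pi_n=\sum_{k\le n}e_{kk},\qquad J_n=\Pi_nJ\Pi_n .
\]
Let $B(s,t)$ be the action of $B$ on the factors that arrive during $(s,t]$. By (R1), $B(t)=B(s,t)B(s)$, and so
\begin{equation}\label{Flow}
J(t)=B(s,t)J(s)B(s,t)^* .
\end{equation}

\begin{lemma}\label{Jump}
For $n\le N$,
\begin{equation}\label{Corner}
\delta C^{(n)}=(x-1)J_n,\qquad N\tr_0\delta C^{(n)}=(x-1)C^{(n)}+\eps^2\sum_{k<n}C^{(k)} .
\end{equation}
Moreover, there is a self--adjoint operator $c=c_n$, commuting with $\Pi_n$, such that $\delta C_y^{(n)}=(y-1)y^c\Pi_n$ for all $y>0$. In particular, $\delta C^{(n)}_{x^2}=(x^2-1)J_n^2$.
\end{lemma}
\begin{proof}
Since $J_{kl}=\sum_ib_{ik}b_{il}^*$, we have $C^{(n)}=\sum_{k\le n}x^{k-n}J_{kk}$, and (R1) gives
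\[
\Delta C^{(n)}=\sum_{k,l\le n}J_{kl}\otimes\sum_{j=k\vee l}^nx^{j-n}b_{kj}b_{lj}^* .
\]
On $V$, the product $b_{kj}b_{lj}^*$ equals $\delta_{kl}+(x-1)e_{kl}$ if $j=k\vee l$, and $(x-1)(1-x^{-1})e_{kl}$ if $j>k\vee l$. The inner sum telescopes to $\delta_{kl}x^{k-n}+(x-1)e_{kl}$, which is the first identity. The second follows by summing $J_{kk}=C^{(k)}-x^{-1}C^{(k-1)}$ over $k\le n$, with $C^{(0)}=0$.

As a $\U{n}$--module, $V$ is the sum of the vector representation $\Pi_nV$ and a trivial module. By the Pieri rule, the summands of $V_\lambda\otimes\Pi_nV$ are obtained by adding a box to some row $i$ of $\lambda$. On such a summand $\delta C_y^{(n)}=(y-1)y^c$, where $c=\lambda_i+1-i$ is the content of the box.
\end{proof}

The drift in \eqref{Corner} is linear. Exponentiating it in \eqref{Dynkin} gives $\E_sC^{(n)}(s+t)=(P_tC^{(n)})(s)$, where
\begin{equation}\label{Pt}
P_tC^{(n)}=e^{t(x-1)}\Big(C^{(n)}+\sum_{m\ge1}\frac{(t\eps^2)^m}{m!}\sum_{k=1}^{n-1}\binom{k-1}{m-1}C^{(n-k)}\Big).
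\end{equation}
The coefficients in \eqref{Pt} have sum at most $e^{t(x-1+N\eps^2)}$.

\section{Gaussian fluctuations}\label{Asympt}

From now on $L\to\infty$, the rank $N$ is of order $L$, and $q=e^{h/L}$ with $h\ne0$. Every $y$ is of the form $e^{2h'/L}$ with $h'\neq0$ fixed. Estimates are uniform over levels $n\le N$ and times $t\le TL$, for any fixed $T$. We begin with a single time.

\begin{proposition}\label{Fixed}
Let $y_k=e^{2h_k/L}$. Then
\[
\state{\bar C_{y_1}^{(n_1)}\cdots\bar C_{y_p}^{(n_p)}}_t=\sum_\pi\prod_{\{k,l\}\in\pi}S_{t/L}\big(h_k,n_k/L;h_l,n_l/L\big)+o(1),
\]
where $\pi$ runs over the pairings of $\{1,\dots,p\}$. In particular, $\bar C_y^{(n)}(t)=O(1)$.
\end{proposition}
\begin{proof}
The factors commute, so assume that $n_1\ge\cdots\ge n_p$. Let $T_{y,i}$ replace $u_i$ by $yu_i$. By the determinantal formula for $s_\lambda(u_1,\dots,u_n)$, this polynomial is an eigenfunction of
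\[
D_y^{(n)}=\sum_{i\le n}\Big(\prod_{j\le n,\,j\ne i}\frac{u_i-u_j/y}{u_i-u_j}\Big)T_{y,i}
\]
with eigenvalue $\sum_iy^{\lambda_i-i+1}$. Write $u^E=\prod_iu_i^{E_{ii}}$. It follows that $D_y^{(n)}\state{Xu^E}_t=\langle XC_y^{(n)}u^E\rangle_t$ whenever $X$ commutes with $\U{n}$. So the uncentered moment is obtained by applying $D_{y_1}^{(n_1)}$, then $D_{y_2}^{(n_2)}$, and so on, to $\state{u^E}_t=\prod_ie^{t(u_i-1)}$, and setting $u=1$.

If $g$ is analytic and nonzero near $1$, the residue theorem gives
\[
D_y^{(n)}\prod_{i\le n}g(u_i)=\frac y{y-1}\oint\frac{g(yz)}{g(z)}\prod_{i\le n}\Big(g(u_i)\frac{z-u_i/y}{z-u_i}\Big)\frac{dz}{2\pi iz},
\]
on a small circle around $1$ which encloses the $u_i$. The integrand is again a product over $i$, so the formula can be iterated. For large $L$ this yields
\begin{multline}\label{Contour}
\state{\prod_kC_{y_k}^{(n_k)}}_t=\oint\!\cdots\!\oint\prod_{k<l}\Big(1+\frac{(y_k-1)(y_l-1)z_kz_l}{(y_kz_k-z_l)(z_k-y_lz_l)}\Big)\\
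\times\prod_k\frac{y_k}{y_k-1}\Big(\frac{z_k-1/y_k}{z_k-1}\Big)^{n_k}e^{t(y_k-1)z_k}\frac{dz_k}{2\pi iz_k},
\end{multline}
where the contours are fixed circles with $1>|z_1-1|>\cdots>|z_p-1|$.

Expand the product over $k<l$ as a sum over graphs on $\{1,\dots,p\}$. An isolated vertex integrates to the corresponding mean. By inclusion--exclusion, centering therefore removes exactly the graphs that have an isolated vertex. Each vertex contributes $O(L)$ and each edge $O(L^{-2})$, so of the remaining graphs only the pairings survive. After the shift $z_k\mapsto1+z_k$, the integral for one pair is \eqref{S} up to $o(1)$.
\end{proof}

The next lemma contains all the estimates on the jumps.

\begin{lemma}\label{Est}
Let $s\le t$.
\begin{itemize}
\item[(1)] $\delta C_y^{(n)}=O(L^{-1})$. Hence $J_n=O(1)$ and $B=O(1)$.
\item[(2)] $[C_y^{(n)}(s),J_k(t)]=O(L^{-1})$.
\item[(3)] For each $p$ there is $\gamma\in(0,1]$ such that $\|J(t)-J(s)\|_p=O\big(((t-s)/L)^\gamma\big)$.
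\item[(4)] $\tr_0(J_nJ_k)=\omega(J_nJ_k)+o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By \eqref{Dynkin}, $N\omega(\delta C_y^{(n)})=\frac d{dt}\langle C_y^{(n)}\rangle_t$. So \eqref{Contour} with one variable gives
\begin{equation}\label{Mean}
\omega(y^c\Pi_n)=\frac y{N(y-1)}\oint\Big(\frac{z-1/y}{z-1}\Big)^ne^{t(y-1)z}\frac{dz}{2\pi i}=O(1).
\end{equation}
Replacing $y$ by $y^p$ bounds $\|y^c\Pi_n\|_p$.

(2) Both $\Pi_k$ and $B(s,t)$ commute with $C_y^{(n)}(s)$. By \eqref{Flow} and (1), we may therefore take $t=s$ and $k=N$. Now $J=x^{c_N}$ commutes with the action of $\U{N}$ on $V^{\otimes m(s)}\otimes V$, and hence with $C_y^{(n)}+\delta C_y^{(n)}$. Thus $[C_y^{(n)},J]=-[\delta C_y^{(n)},J]=O(L^{-1})$.

(3) Let $v=t-s$ and $B'=B(s,t)$. Then $\omega(B')=\state{K_1}_v=e^{v(q-1)}=1+O(v/L)$. Also $\omega(B'B'^*)=\omega(J(v))=1+O(v/L)$, because $J(0)=1$ and the time derivative of \eqref{Mean} is $O(L^{-1})$. Hence $\|B'-1\|_2^2=O(v/L)$. Since $B'=O(1)$, H\"older's inequality bounds every $\|B'-1\|_p$ by a positive power of $v/L$. Now use \eqref{Flow}.

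(4) We have $\tr_0(J_nJ_k)=N^{-1}\sum_{i,j\le n\wedge k}J_{ij}J_{ji}=\tr_0J_{n\wedge k}^2$. So it suffices to treat $G=\tr_0J_n^2$. By Lemma \ref{Jump} and \eqref{Dynkin},
\[
\E_t\bar C^{(n)}_{x^2}(t+\sqrt L)-\bar C^{(n)}_{x^2}(t)=N(x^2-1)\int_t^{t+\sqrt L}\E_t\bar G(v)\,dv .
\]
The left side is $O(1)$ by Proposition \ref{Fixed}. The integral is $\sqrt L\,(\bar G(t)+o(1))$ by (1) and (3). Since $N(x^2-1)$ is bounded away from zero, $\bar G(t)=o(1)$.
\end{proof}

We come to the convergence theorem.

\begin{theorem}\label{Main}
For $1\le k\le r$ let $N_k=[\eta_kL]$, $t_k=\tau_kL$ and $q_k=e^{h_k/L}$, where $\eta_k>0$ and $0<\tau_1\le\cdots\le\tau_r$. Let $X_k$ be the centered image under $j_k$ of the Casimir element of $\mathcal U_{q_k}(\mathfrak{gl}_{N_k})$. Suppose that $h_k$ has the same value $h$ for all $k$ with $\tau_k>\tau_1$. Then, with respect to $\omega$,
\[
(X_1,\dots,X_r)\longrightarrow\big(\G(h_1,\eta_1,\tau_1),\dots,\G(h_r,\eta_r,\tau_r)\big).
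\]
\end{theorem}
\begin{proof}
Variables with $h_k=0$ vanish on both sides and can be discarded. Put $t_*=t_1$ and $y_k=q_k^2$. The variables with $t_k=t_*$ act on the first block only. So all the $X_k$ live in the walk with the one parameter $q=e^{h/L}$, as $X_k=\bar C_{y_k}^{(N_k)}(t_k)$, with $y_k=x$ whenever $t_k>t_*$. After relabeling, a mixed moment is $\omega(X_1\cdots X_p)$, where repetitions are allowed and the times are in any order.

For $t\ge t_*$ consider the martingales $Z_k(t)=\E_tX_k$. If $t\ge t_k$, then $Z_k=X_k$ and $\delta Z_k=0$. If $t<t_k$, then by \eqref{Pt} and \eqref{Corner},
\[
Z_k=\sum_nw_n\bar C^{(n)}(t),\qquad\delta Z_k=(x-1)\sum_nw_nJ_n(t),
\]
with deterministic coefficients satisfying $\sum_n|w_n|=O(1)$. Proposition \ref{Fixed} and Lemma \ref{Est} give
\begin{gather}
Z_k=O(1),\qquad\delta Z_k=O(L^{-1}),\label{Size}\\
[Z_k,\delta Z_l]=O(L^{-2}),\qquad\tr_0(\delta Z_k\delta Z_l)=\omega(\delta Z_k\delta Z_l)+o(L^{-2}).\label{Bracket}
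\end{gather}

For $I\subset\{1,\dots,p\}$ let $M_I(t)=\omega\big(\prod_{k\in I}Z_k(t)\big)$, with the factors in increasing order of $k$. Apply \eqref{Dynkin}, expanding the jump $\prod(Z_k+\delta Z_k)-\prod Z_k$.
\begin{itemize}
\item The terms with one $\delta Z_k$ cancel the derivative between jumps, because $\partial_tZ_k+N\tr_0\delta Z_k=0$. In particular, $M'_{\{k,l\}}=N\omega(\delta Z_k\delta Z_l)=O(L^{-1})$.
\item The terms with three or more contribute $O(NL^{-3})$, by \eqref{Size}.
\item In a term with exactly two, \eqref{Bracket} lets us move $\delta Z_l$ next to $\delta Z_k$, take $\tr_0$, and replace the result by its mean. The total error is $o(NL^{-2})$.
\end{itemize}
Therefore
\[
M_I'=\sum_{\{k,l\}\subset I}M'_{\{k,l\}}\,M_{I\setminus\{k,l\}}+o(L^{-1}).
\]
By the product rule, the sum over pairings $W_I=\sum_\pi\prod_{\{k,l\}\in\pi}M_{\{k,l\}}$ solves the same equation with no error term. At time $t_*$ we have $M_I=W_I+o(1)$, by Proposition \ref{Fixed} and multilinearity. The time interval has length $O(L)$, so induction on $|I|$ gives $M_I=W_I+o(1)$ uniformly in $t$. At the last time, this is Wick's formula for $\omega(X_1\cdots X_p)$.

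It remains to find the covariance. For $t_k=t_l$ it is given by Proposition \ref{Fixed}. For $t_k<t_l$ we have
\[
\omega(X_kX_l)=\state{\bar C_{y_k}^{(N_k)}\,P_{t_l-t_k}C^{(N_l)}}_{t_k}.
\]
Insert \eqref{Pt} and apply Proposition \ref{Fixed} to each term. The $m$th term of \eqref{Pt} becomes a Riemann sum for the $m$th term of \eqref{Semi}, and it is bounded by $\mathrm{const}^m/m!$. Hence the limit is \eqref{Cov}.
\end{proof}

\section{Several values of $q$ after the first time}\label{Several}

The decomposition of $V_\lambda\otimes V_\mu$ depends on $q$. So identifying the modules in each block does not identify the Casimir elements on a product of blocks. Theorem 4.2(3b) of \cite{Ku} asserts that their joint moments are nevertheless those of a single block. The proof below shows that this fails even in the limit.

We take the Gelfand--Tsetlin bases to be orthonormal, so that all values of $q$ give $*$--representations on one Hilbert space, as is assumed in \cite{Ku}. The normalization does not affect the result; see the remark at the end.

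\begin{theorem}\label{False}
Define $X_k$ as in Theorem \ref{Main}, with $r=3$, all $\eta_k=\eta$, and $h_2=-h_3=h>0$. For every $\tau_1=\tau>0$ there are $\tau_3>\tau_2>\tau$ such that $\omega(X_2X_3)$ does not converge to $\E[\G(h,\eta,\tau_2)\G(-h,\eta,\tau_3)]$.
\end{theorem}
\begin{proof}
Suppose that it converges for all $\tau_3>\tau_2>\tau$. Take $N=[\eta L]$ and $\sigma=\tau_2-\tau\le1$. Superscripts $\pm$ refer to the parameters $q^{\pm1}$. Let $Y^\pm$ be the centered Casimir elements of level $N$ on the first two blocks, and let $D^\pm=Y^\pm-\E_{t_1}Y^\pm$, where $\E_{t_1}$ averages out the second block. We compute $\omega(D^+D^-)$ in two ways.

\emph{Step 1: the predicted value.} By Theorem \ref{Main} for $q^{-1}$, $\lim_L\|X_3-Y^-\|_2$ tends to zero as $\tau_3\downarrow\tau_2$. Since $X_2=Y^+$, our assumption gives $\omega(Y^+Y^-)\to S_{\tau+\sigma}(h,\eta;-h,\eta)$. The covariance of the $\E_{t_1}Y^\pm$ is computed by \eqref{Pt} and Proposition \ref{Fixed}. Subtracting it, and using Proposition \ref{Exists} with $h'=-h$,
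\begin{equation}\label{Predicted}
\lim_L\omega(D^+D^-)=S_{\tau+\sigma}-e^{\sigma\LL}e^{\sigma\LL'}S_\tau=\sigma\Gamma_\tau+O(\sigma^2)=-4h^2\eta\sigma+O(\sigma^2).
\end{equation}

\emph{Step 2: the action of $q^{-1}$.} Put $\hat e_k=q^{1/2}\eps^{-1}(K_kK_{k+1})^{-1/2}b_{k,k+1}$. Then $\hat e_k,\hat e_k^*$ are Chevalley generators. Their matrices in the orthonormal Gelfand--Tsetlin basis involve $q$ only through the numbers $(q^n-q^{-n})/\eps$ \cite[section 7.3.3]{KS}. So the modules for $q$ and $q^{-1}$ are identified by letting $\hat e_k$, $\hat e_k^*$ and $E_{kk}$ act in the same way. On $V$ we have $\hat e_k=e_{k,k+1}$, and
\[
\Delta\hat e_k=(K_k/K_{k+1})^{1/2}\otimes\hat e_k+\hat e_k\otimes(K_k/K_{k+1})^{-1/2}.
\]
Inverting $q$ in this formula exchanges the two factors. Hence, if a block is realized as $V^{\otimes m}$ for the parameter $q$, then the parameter $q^{-1}$ acts on it with the factors in reverse order.

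For $m=1$, (R1) shows that $B^-=(B^+)^{-1}$. For general $m$, the matrix $B^+$ is an ordered product over the factors, so the reversal gives $B^-=(B^+)^{-1}$ again. Writing $B=B^+$ on the first block, we have on that block
\[
J^+=BB^*,\qquad J^-=(B^*B)^{-1}.
\]

\emph{Step 3: the actual value.} Let $\mathsf E_{kl}$ be the sum of the copies of $e_{kl}$ over the factors of the second block, and set
\[
H^\pm=(x^{\pm1}-1)\sum_{k,l}J^\pm_{kl}\otimes(\mathsf E_{kl}-\sigma L\delta_{kl}).
\]
In the walk with parameter $q$, both $H^+$ and $D^+$ are increments of martingales over $[t_1,t_2]$. The first has jumps $(x-1)J^+$. By \eqref{Pt} and Lemma \ref{Est}(3), the jumps of the second differ from these by $O(\sigma^\gamma/L)$ in $\|\cdot\|_2$. Applying \eqref{Dynkin} to the squares gives
\[
\|H^+\|_2^2=O(\sigma),\qquad\|D^+-H^+\|_2^2=O(\sigma^{1+2\gamma}).
\]
The same bounds hold for $H^-$ and $D^-$, because reversing the second block does not change $\mathsf E_{kl}$. Therefore
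\[
\omega(D^+D^-)=\omega(H^+H^-)+O(\sigma^{1+\gamma})=(x-1)(x^{-1}-1)N\sigma L\,\omega(J^+J^-)+O(\sigma^{1+\gamma}).
\]
Here $(x-1)(x^{-1}-1)NL\to-4h^2\eta$, and $\omega(J^+J^-)$ does not depend on $\sigma$. Comparing with \eqref{Predicted} and letting $\sigma\to0$, we conclude that $\omega(J^+J^-)\to1$.

\emph{Step 4: the contradiction.} Since $\omega$ is a trace, there is a pair $(\xi,\zeta)$ of positive random variables with $\E[f(\xi)g(\zeta)]=\omega(f(BB^*)g(B^*B))$, and $\xi,\zeta$ have the same law. Thus
\[
\E\big[\xi/\zeta-1-\log(\xi/\zeta)\big]=\omega(J^+J^-)-1\to0,
\]
so $\xi/\zeta\to1$ in probability. All moments of $\xi$ and $\zeta$ are bounded, hence $\|B^*B-BB^*\|_2^2=\E(\xi-\zeta)^2\to0$.

On the other hand, $q>1$, so by (R1) the matrix $b_{ij}$ dominates $\eps\mathsf E_{ij}$ entrywise for $i<j$, where $\mathsf E_{ij}$ now refers to the first block. This gives $\langle b_{ij}b_{ij}^*\rangle_{t_1}\ge\eps^2t_1$. With $n=[N/2]$,
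\[
\omega\big(\Pi_n(B^*B-BB^*)\big)=\frac1N\sum_{i\le n<j}\state{b_{ij}b_{ij}^*}_{t_1}\ge\frac{n(N-n)}N\eps^2t_1\longrightarrow h^2\eta\tau>0,
\]
a contradiction.
\end{proof}

\begin{remark}
The explicit formulas in \cite{Ku} assign the Gelfand--Tsetlin matrices to $E_{k,k+1}$ rather than to $\hat e_k$. This conjugates each block by $q_k^{|\mu|^2/4}$, where $\mu$ is the weight. By the trace property, the effect on $\omega(X_2X_3)$ is that of conjugating $X_2$ alone by $q^{-(|\mu|^2+|\nu|^2)/2}$, where $\mu,\nu$ are the weights of the first two blocks.

Split $X_2$ into its $O(N^2)$ components according to how they shift $\mu$. These are orthogonal, and each is $O(1)$, being an average of unitary conjugates of $X_2$ against a character. The conjugation fixes the component that preserves $\mu$. It multiplies each of the others by a factor $q^{\pm(\mu_k-\mu_l-\nu_k+\nu_l)+O(1)}$. The coordinates of each weight are independent Poisson variables with a common mean, so these factors are uniformly $1+O(L^{-1/3})$ off an event whose probability is smaller than any power of $L$. Hence $X_2$ changes by $o(1)$ in $\|\cdot\|_2$, and Theorem \ref{False} holds for this normalization as well. A further rescaling by the exponential of a linear function of $\mu$ leaves every $X_k$ unchanged.
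\end{remark}

\begin{thebibliography}{GZB}
\bibitem[A]{A} A. Aggarwal, Correlation functions of the Schur process through Macdonald difference operators, arXiv:1401.6979.
\bibitem[Bi]{Bi} P. Biane, Le th\'eor\`eme de Pitman, le groupe quantique $SU_q(2)$, et une question de P.~A.~Meyer, Lecture Notes in Math. 1874, Springer, 2006.
\bibitem[Bo]{Bo} A. Borodin, CLT for spectra of submatrices of Wigner random matrices II. Stochastic evolution, MSRI Publications 65, 2014.
\bibitem[BB]{BB} A. Borodin and A. Bufetov, Plancherel representations of $U(\infty)$ and correlated Gaussian free fields, Duke Math. J. 163 (2014).
\bibitem[BC]{BC} A. Borodin and I. Corwin, Macdonald processes, arXiv:1111.4408.
\bibitem[BF]{BF} A. Borodin and P. L. Ferrari, Anisotropic growth of random surfaces in 2+1 dimensions, arXiv:0804.3035.
\bibitem[BG1]{BG1} A. Borodin and V. Gorin, General $\beta$ Jacobi corners process and the Gaussian free field, arXiv:1305.3627.
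\bibitem[BG2]{BG2} A. Borodin and V. Gorin, A stochastic telegraph equation from the six--vertex model, arXiv:1803.09137.
\bibitem[CC]{CC} F. Chapon and R. Chhaibi, Quantum $SL_2$, infinite curvature and Pitman's $2M-X$ theorem, arXiv:1904.00894.
\bibitem[FRT]{FRT} L. D. Faddeev, N. Yu. Reshetikhin and L. A. Takhtajan, Quantization of Lie groups and Lie algebras, Leningrad Math. J. 1 (1990).
\bibitem[F]{F} J. Fulman, Martingales and character ratios, arXiv:math/0402409.
\bibitem[GZB]{GZB} M. D. Gould, R. B. Zhang and A. J. Bracken, Generalized Gel'fand invariants and characteristic identities for quantum groups, J. Math. Phys. 32 (1991).
\bibitem[KS]{KS} A. Klimyk and K. Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.
\bibitem[K14]{K} J. Kuan, Three--dimensional Gaussian fluctuations of non--commutative random surfaces along time--like paths, arXiv:1401.5834.
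\bibitem[K16]{Ku} J. Kuan, A (2+1)--dimensional Gaussian field as fluctuations of quantum random walks on quantum groups, arXiv:1601.04402.
\bibitem[Kup]{Kup} G. Kuperberg, A tracial quantum central limit theorem, arXiv:math-ph/0202035.
\bibitem[ST]{ST} H. Shen and L.-C. Tsai, Stochastic telegraph equation limit for the stochastic six vertex model, arXiv:1807.04678.
\end{thebibliography}

\end{document}
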